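\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbO}{\mathbb{O}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\scrI}{\mathscr{I}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\Diff}{\operatorname{Diff}_{\mathrm{de,sc}}}
\newcommand{\ang}{\nabla_{\!\mathrm{ang}}}
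\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\Re}{\operatorname{Re}}

\title{Asymptotics of massive waves from a single energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L05, 35B40; Secondary 35C20}

\begin{document}

\begin{abstract}
We give a short proof of Sussman's theorem that solutions of the Klein--Gordon equation with Schwartz data, on an asymptotically Minkowski spacetime, have complete asymptotic expansions on the octagonal compactification and decay rapidly at null infinity. The proof takes place in physical space. One weighted energy estimate bounds all Poincar\'e derivatives of the solution by a common power of the distance to the origin. Solving the equation for its mass term then gives rapid decay at null infinity, and an ordinary differential equation gives the expansion. No microlocal analysis is needed, and the non-trapping hypothesis is not used.
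\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the behavior at infinity of solutions of the Klein--Gordon initial value problem
\begin{equation}\label{eq:IVP}
\begin{cases}
Pu=f\in\calS(\bbR^{1,d}),\\
u|_{t=0},\ \partial_tu|_{t=0}\in\calS(\bbR^d),
\end{cases}
\qquad P=\square_g+Q+\m^2 .
\end{equation}
Here $d\geq1$ and $\m>0$. The Lorentzian metric $g$ approaches $g_\bbM=-\dd t^2+\dd x^2$ at infinity, and $Q$ is a first-order operator with decaying, possibly complex, coefficients. The sign of $\square_g$ is such that $\square=\square_{g_\bbM}=\partial_t^2-\sum_j\partial_{x_j}^2$. We write $z=(t,x)$, $r=|x|$, $\theta=x/r$, and $\langle a\rangle=(1+|a|^2)^{1/2}$.

Sussman \cite{Sussman} described $u$ to all orders in every asymptotic regime, by a microlocal argument. Our purpose is to prove the same theorem by elementary means.

\subsection{The compactification and the theorem}

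We first recall the definitions of \cite{Sussman}. Let $\bbM$ be the radial compactification of $\bbR^{1,d}$, and let $\scrI\subset\partial\bbM$ be the set of limit points of the cone $\{|t|=r\}$. The \emph{octagonal compactification} $\bbO$ is obtained by blowing up $\scrI$ and adjoining the square roots of the defining functions of the new faces. Its boundary consists of past and future timelike infinity $\mathrm{Pf},\mathrm{Ff}$, past and future null infinity $\mathrm{nPf},\mathrm{nFf}$, and spacelike infinity $\mathrm{Sf}$.

Concretely, $\bbO$ agrees with $\bbM$ away from null infinity, and a neighborhood of $\mathrm{nFf}$ is covered by the charts $(\sigma,\nu,\theta)$, where
\begin{equation}\label{eq:chart}
\sigma=\frac{1}{b+\varepsilon(t-r)}\geq0,\qquad \nu=\frac1{\sqrt{\sigma r}}\geq0,\qquad b\in\bbR,\quad\varepsilon=\pm1,
\end{equation}
and $\nu$ is small. The function $\nu$ defines $\mathrm{nFf}$. The function $\sigma$ defines $\mathrm{Ff}$ if $\varepsilon=1$ and $\mathrm{Sf}$ if $\varepsilon=-1$. Time reflection gives the charts near $\mathrm{nPf}$. We denote by $\varrho_{\mathrm f}$ a defining function of the face $\mathrm f$, put $\varrho_\nf=\varrho_{\mathrm{nPf}}\varrho_{\mathrm{nFf}}$, and let $\varrho$ be a smooth positive multiple of the product of all five $\varrho_{\mathrm f}$.

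Let $\calW$ be the Lie algebra of smooth vector fields $Y$ on $\bbO$ that are tangent to every face and satisfy $Y\theta=0$ on the null faces. It is spanned over $C^\infty(\bbO)$ by the $\langle z\rangle\partial_{z_j}$ away from null infinity, and by $\sigma\partial_\sigma,\nu\partial_\nu,\nu\partial_\theta$ in the charts \eqref{eq:chart}. Throughout, $\partial_\theta$ stands for an arbitrary smooth vector field on $\bbS^{d-1}$; such terms are absent if $d=1$. The \emph{de,sc-vector fields} are the elements of
\[
\calV=\varrho\,\calW,
\]
and $\Diff^k$ is the $C^\infty(\bbO)$-span of products of at most $k$ of them. We assume:
\begin{enumerate}[label=(H\arabic*)]
\item $(g-g_\bbM)(Y,Y')\in\varrho^2C^\infty(\bbO)$ for all $Y,Y'\in\calV$;
\item $\dd t$ is timelike for $g$, and the level sets of $t$ are Cauchy hypersurfaces;
\item $Q\in\varrho^2\Diff^1$.
\end{enumerate}
These are the hypotheses of \cite[\S7]{Sussman}, with the condition on null geodesics omitted. By (H2), the problem \eqref{eq:IVP} has a unique solution, and it is smooth.

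\begin{theorem}[{\cite[Theorem 2]{Sussman}}]\label{thm:main}
Assume \textup{(H1)--(H3)}, and let $u$ solve \eqref{eq:IVP}. Let $\chi\in C^\infty(\bbO)$ equal $1$ near $\mathrm{Pf}\cup\mathrm{Ff}$ and have support in $\cl_\bbO\{t^2\geq r^2\}\setminus\cl_\bbO\{t^2=r^2\}$. Then
\begin{equation}\label{eq:main}
u=u_0+\chi\,\varrho_{\mathrm{Pf}}^{d/2}\varrho_{\mathrm{Ff}}^{d/2}\Big(e^{-i\m\sqrt{t^2-r^2}}u_-+e^{+i\m\sqrt{t^2-r^2}}u_+\Big),
\end{equation}
where $u_0\in\calS(\bbR^{1,d})$, and $u_\pm\in C^\infty(\bbO)$ vanish to infinite order at $\mathrm{nPf}\cup\mathrm{Sf}\cup\mathrm{nFf}$.
\end{theorem}

For $P=\square+\m^2$, the expansion can be obtained from the Fourier representation of $u$ \cite[\S7.2]{HormanderNL}, and decay at null infinity was studied by Winicour \cite{Winicour} and Klainerman \cite{Klainerman93}. The proof for variable coefficients in \cite{Sussman} builds a pseudodifferential calculus from $\calV$. It then propagates estimates through five families of radial sets of the Hamiltonian flow, with module regularity at the last one. Later work in this framework, by Molodyk--Vasy \cite{MV} and Molodyk \cite{Molodyk}, is also microlocal. We know of no previous proof of Theorem~\ref{thm:main} in physical space. The microlocal estimates of \cite{Sussman} also apply to rough solutions, and we do not reprove those.

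\subsection{Summary of methods}

Let $Z$ denote any of the generators of the Poincar\'e group,
\[
\partial_t,\qquad\partial_{x_j},\qquad\Omega_{ij}=x_i\partial_{x_j}-x_j\partial_{x_i},\qquad\Omega_{0j}=t\partial_{x_j}+x_j\partial_t ,
\]
and let $Z^\alpha$ denote a product of $|\alpha|$ of them. The proof is short because it never needs an a priori estimate with the correct decay rate. It has three steps.
\begin{itemize}
\item An energy estimate gives $Z^\alpha u=O(\langle z\rangle^M)$, with an arbitrary gain in powers of $r-|t|$ outside the light cone (Proposition~\ref{prop:energy}). The exponent $M$ may be large. All that matters is that it does not depend on $\alpha$.
\item The operator $P-\m^2$ is $\varrho_\nf^2$ times a second-order operator in the $Z$'s. Iterating $\m^2u=f-(P-\m^2)u$ therefore gains every power of $\varrho_\nf$ (Proposition~\ref{prop:null}).
\item Along timelike rays, the equation is a harmonic oscillator in $\tau=\sqrt{t^2-r^2}$, up to terms with a factor $\tau^{-2}$. Each integration gains one power of $\tau$. The same induction removes the growth and produces the expansion (Proposition~\ref{prop:ode}).
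\end{itemize}

Each of these devices has a history. Commuting with the $Z$'s and integrating along rays go back to Klainerman \cite{Klainerman85}. Our third step is a variant of \cite[\S3.3]{Sussman}, where the two oscillations are first separated microlocally and a nearly sharp decay rate is taken as input. Using the mass term to gain decay near the light cone is familiar in the vector field method; see \cite{Klainerman93} and \cite[Proposition 3.3]{LM}, and see \cite{CL} for an iterated gain with compactly supported data. The algebra $\calW$ is the edge-b algebra of Hintz--Vasy, and our multiplier is of the kind they use for massless waves \cite{HV20,HV26}. Weights monotone in $t-r$ appear in \cite{Alinhac,LR} and, for massive fields outside a light cone, in \cite{KWY}. What we add is the observation that, under (H1)--(H3), one global weight handles all the commuted equations with the same exponent $M$, and that this crude bound implies the whole theorem.

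The only outside results we use are the standard theory of the Cauchy problem on bounded time intervals (recalled in \S\ref{sec:proof}), the positivity of the stress-energy tensor, Sobolev embedding on a cube, and Borel's lemma.

\subsection*{Index of notation}
\begin{itemize}
\item $U=\langle t-r\rangle$, $V=\langle t+r\rangle$, $L=\partial_t+\partial_r$, $\underline L=\partial_t-\partial_r$, and $(a)_+=\max\{a,0\}$.
\item $\ang=\nabla_x-\theta\,\partial_r$ is the angular part of the spatial gradient.
\item $\dv$ is the divergence with respect to Lebesgue measure on $\bbR^{1+d}$.
\item $\calD^k$ is the $C^\infty(\bbO)$-span of the $Z^\alpha$ with $|\alpha|\leq k$.
\item $A\lesssim B$ means $A\leq CB$, and $A\simeq B$ means $A\lesssim B\lesssim A$.
\end{itemize}

\section{Vector fields on the octagonal compactification}\label{sec:geometry}

In this section we turn the hypotheses into a few algebraic facts about $P$. All statements can be checked locally on the compact space $\bbO$. By time reflection, the only null face we need to examine is $\mathrm{nFf}$. In a chart \eqref{eq:chart}, we have
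\begin{equation}\label{eq:dictionary}
\frac1r=\sigma\nu^2,\qquad t-r=\varepsilon\,\frac{1-b\sigma}{\sigma},\qquad
\sigma^{-1}\partial_t=\varepsilon\Big(\frac{\nu\partial_\nu}2-\sigma\partial_\sigma\Big),\qquad rL=-\frac{\nu\partial_\nu}2 .
\end{equation}
In particular $(t-r)/r\in\nu^2C^\infty$. It also follows that, locally,
\begin{equation}\label{eq:spans}
\calW=\operatorname{span}\{\sigma^{-1}\partial_t,\ rL,\ \nu\partial_\theta\},\qquad
\calV=\operatorname{span}\{\nu\partial_t,\ \nu^{-1}L,\ r^{-1}\partial_\theta\}.
\end{equation}
We will use freely that a smooth vector field tangent to the faces preserves $\varrho^kC^\infty(\bbO)$ and $\varrho_\nf^kC^\infty(\bbO)$.

\subsection{A null frame}

\begin{lemma}\label{lem:frame}
One may take $\varrho=(UV)^{-1/2}$, and $\varrho_\nf^2\simeq U/V$ on $\{t\geq0\}$. With this choice of $\varrho$, which we fix from now on, put
\[
E_+=\varrho VL,\qquad E_-=\varrho U\underline L,\qquad X=E_++E_- .
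\]
Then $E_+,E_-,r^{-1}\partial_\theta$ span $\calV$ near null infinity, and $X\in\calV$. Moreover, all $Y,Y'\in\calV$ satisfy
\begin{gather}
[Y,Y']\in\varrho\calV,\qquad \dv Y\in\varrho\,C^\infty(\bbO),\label{eq:gain}\\
|Yw|\leq C_Y\big(|E_+w|+|E_-w|+|\ang w|\big)\quad\text{on }\{r>0\}.\label{eq:control}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:dictionary}, $\sigma U$ and $V/r$ are smooth and positive in the chart. Hence $(UV)^{-1/2}$ and $U/V$ are smooth positive multiples of $\sigma\nu$ and $\nu^2$, respectively. For the same reason, $VL$ and $U\underline L=2U\partial_t-(U/V)VL$ can replace $rL$ and $\sigma^{-1}\partial_t$ in \eqref{eq:spans}.

Away from null infinity we have $U\simeq V$. The identities
\begin{equation}\label{eq:UV}
U^2V^2=1+2(t^2+r^2)+(t^2-r^2)^2,\qquad (U+V)^2=2\langle z\rangle^2+2UV
\end{equation}
show that $UV/\langle z\rangle^2$ and $(U+V)/\langle z\rangle$ are smooth and positive on $\bbM\setminus\scrI$, including at $r=0$. Since $V^2-U^2=4tr$,
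\[
X=\varrho(U+V)\,\partial_t+\frac{4\varrho t}{U+V}\,x\cdot\partial_x ,
\]
so the Cartesian coefficients of $X$ are smooth on $\bbM\setminus\scrI$. This proves everything except \eqref{eq:gain}.

The first part of \eqref{eq:gain} holds because $\calW$ is a Lie algebra and $\calW\varrho\subset\varrho C^\infty$. The second holds because the fields $\sigma^{-1}\partial_t$, $rL$, $\partial_\theta$, and $\langle z\rangle\partial_{z_j}$ have smooth divergence, and hence so does every element of $\calW$.
\end{proof}

Since $\varrho^2UV=1$, the dual Minkowski metric in this frame is
\begin{equation}\label{eq:flat}
g_\bbM^{-1}(\dd w,\dd\bar w)=-\Re\big(E_+w\,\overline{E_-w}\big)+|\ang w|^2 .
\end{equation}

\subsection{The Poincar\'e generators}

\begin{lemma}\label{lem:Z}
Each $Z$ is smooth on $\bbO$ and tangent to its faces. Furthermore,
\[
[Z,\calV]\subset\calV,\qquad\calV\subset\calD^1,\qquad\square\in\varrho_\nf^2\calD^2 .
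\]
\end{lemma}

\begin{proof}
Away from null infinity this is clear, since $Z$ has affine coefficients and $\calV$ is spanned by the translations. Near $\mathrm{nFf}$, let $W_j=r\partial_{x_j}-x_j\partial_r=\sum_i\theta_i\Omega_{ij}$. These are vector fields on $\bbS^{d-1}$, they span its tangent bundle, and $\sum_j\theta_jW_j=0$. We have
\begin{equation}\label{eq:boost}
\partial_{x_j}=\theta_j(L-\partial_t)+\frac1rW_j,\qquad
\Omega_{0j}=\theta_j\big(tL-(t-r)\partial_t\big)+\frac{t-r}{r}W_j+W_j .
\end{equation}
By \eqref{eq:dictionary} and \eqref{eq:spans}, each $Z$ is thus the sum of an element of $\calW$ and a vector field on $\bbS^{d-1}$ independent of $\sigma$ and $\nu$. Both summands are tangent to the faces, and their brackets with $\sigma\partial_\sigma,\nu\partial_\nu,\nu\partial_\theta$ lie in $\calW$. This gives the first assertion and $[Z,\calV]\subset\calV$. Tangency also gives
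\begin{equation}\label{eq:product}
(\varrho_\nf^a\calD^j)(\varrho_\nf^{a'}\calD^k)\subset\varrho_\nf^{a+a'}\calD^{j+k}.
\end{equation}

Next, \eqref{eq:boost} implies
\[
L=\frac1t\sum_j\theta_j\Omega_{0j}+\frac{t-r}t\,\partial_t\in\nu^2\calD^1,
\]
and $r^{-1}\partial_\theta\in\nu^2\calD^1$ as well. So $\calV\subset\calD^1$ by \eqref{eq:spans}, and
\[
\square=(2\partial_t-L)L-\frac{d-1}r(L-\partial_t)-\frac1{r^2}\Delta_{\bbS^{d-1}}\in\nu^2\calD^2 .\qedhere
\]
\end{proof}

In particular, elements of $C^\infty(\bbO)$ have bounded Cartesian derivatives of all orders, so $\calD^k$ preserves $\calS(\bbR^{1,d})$.

\subsection{The operator}

Let $\nabla w=g^{-1}(\dd w,\cdot)$, and let $P_0w=-\dv\nabla w+\m^2w$.

\begin{lemma}\label{lem:P}
We have $P=\square+\m^2+R$ with $R\in\varrho^2\Diff^2\subset\varrho^2\calD^2$. For every $\alpha$, there are $Q_{\alpha\beta}\in\varrho^2\Diff^1$ such that
\begin{equation}\label{eq:commuted}
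P_0Z^\alpha=Z^\alpha P+\sum_{|\beta|\leq|\alpha|}Q_{\alpha\beta}Z^\beta .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_0,\dots,Y_d$ be a real local frame for $\calV$. By \eqref{eq:flat}, the matrix of $g_\bbM$ in this frame is smooth and invertible up to $\partial\bbO$. By (H1), the same holds for $g$, and
\begin{equation}\label{eq:ginv}
g^{-1}-g_\bbM^{-1}=\varrho^2\sum_{i,j}h^{ij}\,Y_i\otimes Y_j,\quad h^{ij}\in C^\infty,\qquad
\mu:=\log\frac{\det g}{\det g_\bbM}\in\varrho^2C^\infty .
\end{equation}
Therefore
\begin{align*}
P-P_0&=Q-\tfrac12\nabla\mu\in\varrho^2\Diff^1,\\
P_0-\square-\m^2&=-\sum_{i,j}(Y_j+\dv Y_j)\circ\varrho^2h^{ij}Y_i\in\varrho^2\Diff^2 .
\end{align*}
Together with $\calV\subset\calD^1$, this proves the first claim.

Each $Z$ commutes with $\square$. By Lemma~\ref{lem:Z}, taking the commutator with $Z$ preserves $\varrho^2\Diff^2$. Hence $[P,Z^\alpha]$ is a sum of terms $R'Z^\gamma$ with $R'\in\varrho^2\Diff^2$ and $|\gamma|<|\alpha|$. In each second-order term of $R'$, rewrite the rightmost vector field using $\calV\subset\calD^1$. Then $R'Z^\gamma$ takes the form of the sum in \eqref{eq:commuted}. So does $(P_0-P)Z^\alpha$, and \eqref{eq:commuted} follows.
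\end{proof}

\section{Asymptotics on the Poincar\'e cylinder}\label{sec:asymptotics}

We now show that polynomial growth at timelike infinity, combined with rapid decay at null infinity, forces a complete expansion. That $u$ has these two properties will be proved in \S\ref{sec:estimates}.

\subsection{Hyperbolic coordinates}

On $\Gamma=\{t\geq\langle r\rangle\}$ we use
\[
\tau=\sqrt{t^2-r^2}\in[1,\infty),\qquad y=x/\tau\in\bbR^d,\qquad s=1/\tau ,
\]
so that $t=\tau\langle y\rangle$. Call a function \emph{moderate} if it is smooth on $[0,1]_s\times\bbR^d_y$ and each of its $(s,y)$-derivatives is bounded by some power of $\langle y\rangle$. The moderate functions form an algebra that is stable under $\partial_y$ and $\partial_\tau=-s^2\partial_s$. Define
\begin{align*}
\calC&=C^\infty\big([0,1]_s;\calS(\bbR^d_y)\big),\qquad \calE=e^{-i\m\tau}\calC+e^{+i\m\tau}\calC,\\
\calA^k&=\big\{w\in C^\infty(\Gamma):|\partial_\tau^j\partial_y^\beta w|\leq C_{j\beta N}\,\tau^{-k}\langle y\rangle^{-N}\text{ for all }j,\beta,N\big\},\qquad k\in\bbR .
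\end{align*}
All of these spaces are preserved by $\partial_\tau$, by $\partial_y$, and by multiplication by moderate functions. Multiplication by $e^{\pm i\m\tau}$ preserves $\calA^k$. Writing $\calA^\infty=\bigcap_k\calA^k$, we have $\calA^\infty\subset\calC\subset\calA^0$, and therefore $\calA^\infty\subset\calE\subset\calA^0$.

\begin{lemma}\label{lem:cylinder}\hfill
\begin{enumerate}[label=\textup{(\alph*)}]
\item The function $\tau\varrho$ and all elements of $C^\infty(\bbO)$ are moderate on $\Gamma$.
\item The $Z$'s and the fields $\partial_\tau,\partial_{y_j}$ have the same span over the moderate functions.
\item If $a\in\calC$, and $\psi\in C^\infty(\bbO)$ is supported in $\cl_\bbO\{t-r\geq2\}$, then $\psi\,(\varrho_{\mathrm{Ff}}\tau)^{-d/2}a$ is smooth on $\bbO$ and vanishes to infinite order at $\mathrm{nFf}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A region where $y$ is bounded stays away from null infinity. There $(1/t,x/t)=(s,y)/\langle y\rangle$, so $(s,y)$ are smooth coordinates on $\bbO$ and $s$ defines $\mathrm{Ff}$. In (a) and (c) we may thus assume that $|y|$ is large.

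(a) By \eqref{eq:UV}, $\tau\varrho=(1+2s^2(1+2|y|^2)+s^4)^{-1/4}$, which is moderate. Put $\kappa=\langle y\rangle-|y|$. The coordinates \eqref{eq:chart} with $b=\varepsilon=1$ are
\[
\sigma=\frac{s}{s+\kappa},\qquad\nu=\Big(\frac{s+\kappa}{|y|}\Big)^{1/2},\qquad\theta=\frac y{|y|}.
\]
They stay in a compact subset of the chart. Their $(s,y)$-derivatives are polynomially bounded, because $\kappa\geq1/(2\langle y\rangle)$. Now apply the chain rule.

(b) In one direction, $\partial_\tau=\langle y\rangle\partial_t+y\cdot\partial_x$ and $\partial_{y_j}=\langle y\rangle^{-1}\Omega_{0j}$. In the other, $\Omega_{0j}=\langle y\rangle\partial_{y_j}$, $\Omega_{ij}=y_i\partial_{y_j}-y_j\partial_{y_i}$, and
\[
\partial_t=\langle y\rangle(\partial_\tau-s\,y\cdot\partial_y),\qquad
\partial_{x_j}=s\,\partial_{y_j}-y_j(\partial_\tau-s\,y\cdot\partial_y).
\]

(c) The function $a$ is smooth in $(s,|y|^{-1},\theta)$ and vanishes to infinite order at $|y|^{-1}=0$. In the chart \eqref{eq:chart} with $b=0$ and $\varepsilon=1$,
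\[
s=\sigma\nu(2+\nu^2)^{-1/2},\qquad|y|^{-1}=\nu(2+\nu^2)^{1/2}.
\]
So $a$ is smooth in $(\sigma,\nu,\theta)$ and vanishes to infinite order at $\nu=0$. The factor $(\varrho_{\mathrm{Ff}}\tau)^{-d/2}$ is $\nu^{d/2}$ times a smooth function, so it preserves both properties.
\end{proof}

\subsection{From polynomial growth to a full expansion}

\begin{proposition}\label{prop:ode}
Suppose that $Pu=f\in\calS(\bbR^{1,d})$ and that $u|_\Gamma\in\calA^{-M}$ for some $M\in\bbR$. Then $\tau^{d/2}u|_\Gamma\in\calE$.
\end{proposition}

\begin{proof}
In hyperbolic coordinates, $\square=\partial_\tau^2+d\tau^{-1}\partial_\tau-\tau^{-2}\Delta_{\mathbb H}$, where
\[
\Delta_{\mathbb H}=\sum_{i,j}(\delta_{ij}+y_iy_j)\partial_{y_i}\partial_{y_j}+d\sum_jy_j\partial_{y_j}.
\]
Let $v=\tau^{d/2}u$ and $H=\partial_\tau^2+\m^2$. Then
\begin{equation}\label{eq:ode}
Hv=\tau^{-2}Bv+\tau^{d/2}f,\qquad B=\Delta_{\mathbb H}+\frac{d(d-2)}4-\tau^{d/2}(\tau^2R)\,\tau^{-d/2}.
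\end{equation}
By Lemmas~\ref{lem:P} and~\ref{lem:cylinder}, $B$ is a differential operator in $\partial_\tau,\partial_y$ with moderate coefficients, and $\tau^{d/2}f\in\calA^\infty$. In particular, $B$ preserves $\calE$ and each $\calA^k$. We need two facts about $H$.

\begin{enumerate}[label=(\roman*)]
\item \emph{For every $l$, $\tau^{-2}\calE\subset H\calE+\calA^l$.} For $c\in\calS(\bbR^d_y)$ and an integer $j\geq1$,
\[
H\big(e^{\pm i\m\tau}\tau^{-j}c\big)=e^{\pm i\m\tau}\big(\mp2i\m j\,\tau^{-j-1}+j(j+1)\tau^{-j-2}\big)c .
\]
Since $\calC=\calS(\bbR^d)+s\,\calC$, this gives $\tau^{-j-1}\calE\subset H\calE+\tau^{-j-2}\calE$. Now iterate.

\item \emph{If $w\in\calA^k$ and $Hw\in\calA^{k+2}$, with $k\neq-1$, then $w\in\calE+\calA^{k+1}$.} Let $\tau_0=1$ if $k<-1$, and $\tau_0=\infty$ if $k>-1$. Integration from $\tau_0$ maps $\calA^{k+2}$ to $\calA^{k+1}$, so
\[
w_1=\sum_\pm\frac{\pm e^{\pm i\m\tau}}{2i\m}\int_{\tau_0}^\tau e^{\mp i\m\tau'}(Hw)(\tau',y)\,\dd\tau'\in\calA^{k+1}.
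\]
We have $H(w-w_1)=0$, so $w-w_1=\sum_\pm e^{\pm i\m\tau}c_\pm(y)$. The $c_\pm$ are Schwartz, because the Cauchy data of $w-w_1$ at $\tau=1$ are.
\end{enumerate}

Suppose that $v\in\calE+\calA^k$ with $k\in\mathbb Z+\frac12$. By hypothesis, this is true for sufficiently negative $k$. Write $v=v_1+w$ with $v_1\in\calE$ and $w\in\calA^k$. By \eqref{eq:ode} and (i), there is $v_2\in\calE$ with
\[
H(v-v_2)\in\calA^{k+2}.
\]
The proof of (ii) used the assumption $w\in\calA^k$ only to know that the Cauchy data at $\tau=1$ are Schwartz. This also holds for $v-v_2$, so $v-v_2\in\calE+\calA^{k+1}$. By induction, $v\in\calE+\calA^k$ for every $k$.

For each integer $n\geq0$, we can therefore choose $a_{n,\pm}\in\calC$ with
\[
v-\sum_\pm e^{\pm i\m\tau}a_{n,\pm}\in\calA^{n+1}.
\]
A function $c_-e^{-i\m\tau}+c_+e^{i\m\tau}$ with constant $c_\pm$ tends to zero as $\tau\to\infty$ only if $c_\pm=0$. Applying this at each $y$, one order at a time, we see that $a_{n',\pm}$ and $a_{n,\pm}$ have the same Taylor polynomial of degree $n$ at $s=0$ whenever $n'\geq n$. Borel's lemma says that every sequence in $\calS(\bbR^d)$ is the sequence of Taylor coefficients of an element of $\calC$. So there are $a_\pm\in\calC$ with $a_\pm-a_{n,\pm}\in s^{n+1}\calC\subset\calA^{n+1}$ for all $n$. Then $v-\sum_\pm e^{\pm i\m\tau}a_\pm\in\calA^\infty\subset\calE$.
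\end{proof}

\section{Estimates through null infinity}\label{sec:estimates}

In this section we work in $\{t\geq0\}$, where $U\leq V$ and $V^{-1}\leq\varrho\leq\langle t\rangle^{-1/2}$. We assume that $Pu=f\in\calS(\bbR^{1,d})$ and that $u\in C^\infty([0,T];\calS(\bbR^d))$ for every $T$.

\subsection{The energy estimate}

\begin{proposition}\label{prop:energy}
There is a number $M$ such that, for all $\alpha$ and $N$,
\begin{equation}\label{eq:crude}
|Z^\alpha u|\leq C_{\alpha N}\,V^M\langle(r-t)_+\rangle^{-N}\qquad\text{on }\{t\geq0\}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{The current.} For a function $w$, let $\ell=g^{-1}(\dd w,\dd\bar w)+\m^2|w|^2$, and define
\begin{align*}
J[w]&=\ell X-2\Re\big(\overline{Xw}\,\nabla w\big),\\
\en[w]&=|E_+w|^2+|E_-w|^2+|\ang w|^2+\m^2|w|^2 .
\end{align*}
Thus $J[w]$ is a vector field. The product rule gives the usual identity
\[
\dv J[w]=2\Re\big(\overline{Xw}\,P_0w\big)+(\mathcal L_Xg^{-1})(\dd w,\dd\bar w)+(\dv X)\,\ell ,
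\]
where $\mathcal L_X$ is the Lie derivative. The tensor $g^{-1}$ is a finite sum of tensor products of elements of $\calV$. So, by \eqref{eq:gain} and \eqref{eq:control}, the last two terms together are at most $C_0\varrho\,\en[w]$, where $C_0\geq0$ depends only on $g$ and $\m$. We fix
\[
\lambda=C_0+2 .
\]

Given $k$, let $J$, $\en$, and $F$ be the sums over $|\alpha|\leq k$ of $J[Z^\alpha u]$, $\en[Z^\alpha u]$, and $|Z^\alpha f|^2$. By \eqref{eq:commuted} and \eqref{eq:control},
\[
|P_0Z^\alpha u|\leq|Z^\alpha f|+C_k\varrho^2\en^{1/2}\qquad(|\alpha|\leq k).
\]
Using $|Xw|^2\leq2\en[w]$ and enlarging $C_k$, we obtain
\begin{equation}\label{eq:divJ}
\dv J\leq(C_0+1+C_k\varrho)\,\varrho\,\en+2\varrho^{-1}F .
\end{equation}
Note that the constant depending on $k$ comes with an extra factor of $\varrho$.

\emph{The weight.} Given $N\geq\lambda$, define the Lipschitz function
\[
\phi=h(t+r)+h(t-r),\qquad
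h(p)=\begin{cases}\lambda\arsinh p&(p\geq0),\\ N\arsinh p&(p\leq0).\end{cases}
\]
Then $\lambda\leq\langle p\rangle h'(p)\leq N$ for $p\neq0$. Let $J_\bbM[w]$ be defined like $J[w]$, but with $g_\bbM$ in place of $g$. We have
\begin{align*}
X(t+r)&=2\varrho V,& g_\bbM^{-1}(\dd w,\dd(t+r))&=-\varrho V\,E_-w,\\
X(t-r)&=2\varrho U,& g_\bbM^{-1}(\dd w,\dd(t-r))&=-\varrho U\,E_+w .
\end{align*}
Combining these with \eqref{eq:flat}, the derivatives of $t\pm r$ along $J_\bbM[w]$ are
\begin{align*}
J_\bbM[w](t+r)&=2\varrho V\big(|E_-w|^2+|\ang w|^2+\m^2|w|^2\big),\\
J_\bbM[w](t-r)&=2\varrho U\big(|E_+w|^2+|\ang w|^2+\m^2|w|^2\big).
\end{align*}
Hence $J_\bbM[w]\phi\geq2\lambda\varrho\,\en[w]$ almost everywhere. Also $|E_\pm\phi|\leq2N\varrho$ and $\ang\phi=0$. So \eqref{eq:ginv} and \eqref{eq:control} give $|(J[w]-J_\bbM[w])\phi|\leq C_N\varrho^3\en[w]$. Summing over $\alpha$,
\begin{equation}\label{eq:Jphi}
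J\phi\geq(2\lambda-C_N\varrho^2)\,\varrho\,\en .
\end{equation}

\emph{Integration.} Since $\varrho\leq\langle t\rangle^{-1/2}$, the bounds \eqref{eq:divJ} and \eqref{eq:Jphi} provide a time $t_0=t_0(k,N)\geq0$ such that
\begin{equation}\label{eq:pointwise}
\dv(e^{-\phi}J)+e^{-\phi}\varrho\,\en\leq2e^{-\phi}\varrho^{-1}F\qquad\text{a.e.\ on }\{t\geq t_0\}.
\end{equation}
We have $g(X,X)=-4+O(\varrho^2)$ and $Xt>0$. After increasing $t_0$, the fields $X$ and $-\nabla t$ are therefore timelike and lie in the same cone on $\{t\geq t_0\}$. The $t$-component of $J[w]$ is $2\mathsf T(X,-\nabla t)$, where $\mathsf T=\Re(\dd w\otimes\dd\bar w)-\frac12\ell g$ is the stress-energy tensor, and $\mathsf T$ is nonnegative on such pairs of vectors. So the $t$-component $J^0$ of $J$ is nonnegative on $\{t\geq t_0\}$.

Integrate \eqref{eq:pointwise} over $\{t_0\leq t\leq t_1\}$. There is no contribution from spatial infinity, because $u$ is Schwartz on this slab and all weights grow at most polynomially. Dropping the nonnegative term at $t_1$ and letting $t_1\to\infty$, we get
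\[
\int_{t\geq t_0}e^{-\phi}\varrho\,\en\,\dd z\leq\int_{t=t_0}e^{-\phi}J^0\,\dd x+2\int_{t\geq t_0}e^{-\phi}\varrho^{-1}F\,\dd z<\infty .
\]
The integral of $e^{-\phi}\varrho\,\en$ over $\{0\leq t\leq t_0\}$ is also finite. Now $e^{-\phi}\simeq V^{-\lambda}U^{-\lambda}$ for $t\geq r$, and $e^{-\phi}\simeq V^{-\lambda}U^N$ for $0\leq t\leq r$. Since $\varrho\geq V^{-1}$ and $\m>0$, it follows that
\[
V^{-\lambda-1/2}\langle(r-t)_+\rangle^{N/2}\,Z^\alpha u\in L^2(\{t\geq0\})\qquad\text{for all }\alpha\text{ and }N .
\]
The weight here varies by a uniformly bounded factor on unit cubes, and the translations are among the $Z$'s. Sobolev embedding on unit cubes therefore gives \eqref{eq:crude} with $M=\lambda+\frac12$.
\end{proof}

\begin{remark}
Near $\mathrm{nFf}$, hypothesis (H1) allows $g-g_\bbM$ to contain a multiple of $\langle t-r\rangle^{-2}(\dd t-\dd r)^2$. The Cartesian components of this tensor do not decay along outgoing light rays. This is why we use the boosted multiplier $X$ rather than $\partial_t$: in the frame adapted to $X$, the whole perturbation is $O(\varrho^2)$.
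\end{remark}

\subsection{Rapid decay from the mass term}

\begin{proposition}\label{prop:null}
With $M$ as above, for all $\alpha$ and all integers $N\geq0$,
\begin{equation}\label{eq:rapid}
|Z^\alpha u|\leq C_{\alpha N}\,V^M\Big(\frac{\langle(t-r)_+\rangle}{V}\Big)^N\qquad\text{on }\{t\geq0\}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:Z} and~\ref{lem:P}, the operator $A=-\m^{-2}(\square+R)$ lies in $\varrho_\nf^2\calD^2$. The equation $Pu=f$ reads $u=Au+\m^{-2}f$. Hence
\[
Z^\alpha u=Z^\alpha A^Nu+\m^{-2}\sum_{j=0}^{N-1}Z^\alpha A^jf .
\]
The sum is Schwartz. By \eqref{eq:product}, $Z^\alpha A^N\in\varrho_\nf^{2N}\calD^{|\alpha|+2N}$. Since $\varrho_\nf^2\simeq U/V$, Proposition~\ref{prop:energy} gives
\[
|Z^\alpha A^Nu|\lesssim V^M(U/V)^N\langle(r-t)_+\rangle^{-N}.
\]
This is \eqref{eq:rapid}, because $U=\langle(t-r)_+\rangle\langle(r-t)_+\rangle$.
\end{proof}

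\section{Proof of the main theorem}\label{sec:proof}

We use the following standard result \cite[\S23.2]{HormanderIII}. Consider a second-order differential operator on $[-T,T]\times\bbR^d$ that is uniformly strictly hyperbolic with respect to $t$, and whose coefficients are bounded together with all their derivatives. Then the Cauchy problem with data in $H^\infty=\bigcap_kH^k(\bbR^d)$ and forcing in $C^\infty([-T,T];H^\infty)$ has a solution in $C^\infty([-T,T];H^\infty)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The closure in $\bbO$ of a slab $\{|t|\leq T\}$ is compact and avoids null infinity. On it, the Cartesian coefficients of $P$ are smooth, $\dd t$ is timelike, and $g=g_\bbM$ at infinity. So the result just quoted applies to $P$, and also to $\langle x\rangle^NP\langle x\rangle^{-N}$ for every $N$. By uniqueness, $u\in C^\infty([-T,T];\calS(\bbR^d))$ for every $T$. Thus \eqref{eq:rapid} holds. It has two consequences.
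\begin{itemize}
\item For each $c$, all derivatives of $u$ decay rapidly in $\{t\geq0,\ t-r\leq c\}$.
\item On $\Gamma$ we have $\langle t-r\rangle\leq2\tau$ and $V\simeq\tau\langle y\rangle$. So $|Z^\alpha u|\lesssim\tau^M\langle y\rangle^{M-N}$ for all $\alpha$ and $N$. By Lemma~\ref{lem:cylinder}(b), $u|_\Gamma\in\calA^{-M}$. Proposition~\ref{prop:ode} then gives $a_\pm\in\calC$ such that
\[
u=\tau^{-d/2}\big(e^{-i\m\tau}a_-+e^{+i\m\tau}a_+\big)\qquad\text{on }\Gamma .
\]
\end{itemize}
The hypotheses are invariant under $t\mapsto-t$, so the reflected statements hold in $\{t\leq0\}$.

The sets $\cl_\bbO\{t-r\geq c\}$ form a neighborhood basis of $\mathrm{Ff}$. Choose $\psi_{\mathrm F}\in C^\infty(\bbO)$ equal to $1$ near $\mathrm{Ff}$ and supported in $\{\chi=1\}\cap\cl_\bbO\{t-r\geq2\}$. Choose $\psi_{\mathrm P}$ in the same way at $\mathrm{Pf}$. Then
\[
u_0=(1-\psi_{\mathrm F}-\psi_{\mathrm P})u
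\]
is supported in $\{|t|-r\leq c\}$ for some $c$, and so it is Schwartz. Since $\chi\psi_{\mathrm F}=\psi_{\mathrm F}$,
\[
\psi_{\mathrm F}u=\chi\,\varrho_{\mathrm{Pf}}^{d/2}\varrho_{\mathrm{Ff}}^{d/2}\sum_\pm e^{\pm i\m\sqrt{t^2-r^2}}\,u_{\mathrm F,\pm},\qquad
u_{\mathrm F,\pm}=\varrho_{\mathrm{Pf}}^{-d/2}\,\psi_{\mathrm F}\,(\varrho_{\mathrm{Ff}}\tau)^{-d/2}a_\pm .
\]
The functions $u_{\mathrm F,\pm}$ vanish near $\mathrm{Pf}\cup\mathrm{nPf}\cup\mathrm{Sf}$. By Lemma~\ref{lem:cylinder}(c), they are smooth on $\bbO$ and vanish to infinite order at $\mathrm{nFf}$. In the same way, $\psi_{\mathrm P}u$ has amplitudes $u_{\mathrm P,\pm}$ with the reflected properties. Then \eqref{eq:main} holds with $u_\pm=u_{\mathrm F,\pm}+u_{\mathrm P,\pm}$.
\end{proof}

\begin{thebibliography}{KWY18}

\bibitem[Ali01]{Alinhac} S.~Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. \textbf{145} (2001), 597--618.

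\bibitem[CL23]{CL} X.~Chen and H.~Lindblad, \emph{Asymptotics and scattering for wave Klein--Gordon systems}, arXiv:2301.07083.

\bibitem[HV20]{HV20} P.~Hintz and A.~Vasy, \emph{Stability of Minkowski space and polyhomogeneity of the metric}, Ann. PDE \textbf{6} (2020), article 2.

\bibitem[HV26]{HV26} P.~Hintz and A.~Vasy, \emph{Microlocal analysis near null infinity in asymptotically flat spacetimes}, Anal. PDE \textbf{19} (2026), 1--106.

\bibitem[H\"or85]{HormanderIII} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem[H\"or97]{HormanderNL} L.~H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, 1997.

\bibitem[Kla85]{Klainerman85} S.~Klainerman, \emph{Global existence of small amplitude solutions to nonlinear Klein--Gordon equations in four space-time dimensions}, Comm. Pure Appl. Math. \textbf{38} (1985), 631--641.

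\bibitem[Kla93]{Klainerman93} S.~Klainerman, \emph{Remark on the asymptotic behavior of the Klein--Gordon equation in $\bbR^{n+1}$}, Comm. Pure Appl. Math. \textbf{46} (1993), 137--144.

\bibitem[KWY18]{KWY} S.~Klainerman, Q.~Wang, and S.~Yang, \emph{Global solution for massive Maxwell--Klein--Gordon equations}, arXiv:1801.10380.

\bibitem[LM22]{LM} P.~G.~LeFloch and Y.~Ma, \emph{Nonlinear stability of self-gravitating massive fields. A wave-Klein--Gordon model}, arXiv:2212.07463.

\bibitem[LR10]{LR} H.~Lindblad and I.~Rodnianski, \emph{The global stability of Minkowski space-time in harmonic gauge}, Ann. of Math. \textbf{171} (2010), 1401--1477.

\bibitem[Mol26]{Molodyk} M.~Molodyk, \emph{Classical and quantum scattering of massive Klein--Gordon fields in asymptotically flat spacetimes}, arXiv:2610.17819.

\bibitem[MV25]{MV} M.~Molodyk and A.~Vasy, \emph{The Feynman propagator for massive Klein--Gordon fields on radiative asymptotically flat spacetimes}, arXiv:2510.04308.

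\bibitem[Sus23]{Sussman} E.~Sussman, \emph{Massive wave propagation near null infinity}, arXiv:2305.01119 (version of December 2024).

\bibitem[Win88]{Winicour} J.~Winicour, \emph{Massive fields at null infinity}, J. Math. Phys. \textbf{29} (1988), 2117--2121.

\end{thebibliography}

\end{document}
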